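\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Weyl asymptotics of transmission eigenvalues]{A short proof of the Weyl asymptotics with remainder for interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Petkov and Vodev on the counting function of the interior transmission eigenvalues. It yields $N(r)=cr^d+O_\eps(r^{d-1/2+\eps})$ in all the cases they consider, including the one in which their remainder is $O_\eps(r^{d-2/5+\eps})$. No eigenvalue-free region and no semiclassical parametrix is needed. The proof uses a Taylor expansion of the Dirichlet-to-Neumann maps, an estimate along a ray, and Jensen's formula.
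\end{abstract}

\maketitle

\noindent{\bf Key words:} transmission eigenvalues, Weyl law, Jensen's formula.

\noindent{\bf MSC:} Primary 35P20, Secondary 35P25, 30D35.

\section{Introduction and statement of results}

Consider a bounded connected domain $\Omega\subset\R^d$, $d\ge2$, with smooth boundary $\Gamma$ and outer unit normal $\nu$, and positive functions $c_j,n_j\in C^\infty(\overline\Omega)$, $j=1,2$. The interior transmission eigenvalues (ITE) are the numbers $\lambda\in\C\setminus\{0\}$ for which
\begin{equation}\label{ite}
\begin{cases}
(\nabla c_j\nabla+\lambda n_j)u_j=0&\text{in }\Omega,\quad j=1,2,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2&\text{on }\Gamma
\end{cases}
\end{equation}
has a solution $u=(u_1,u_2)\ne0$. On $\HH=L^2(\Omega,n_1dx)\oplus L^2(\Omega,n_2dx)$ put
$$Pu=(-n_1^{-1}\nabla c_1\nabla u_1,\,-n_2^{-1}\nabla c_2\nabla u_2).$$
Let $\A$ be the restriction of $P$ to those $u\in\HH$ with $Pu\in\HH$ which satisfy the boundary conditions in \eqref{ite}. The ITE are the nonzero eigenvalues of the non-self-adjoint operator $\A$. As in \cite{PV}, the multiplicity of an ITE is the rank of its Riesz projection. For the role of the ITE in inverse scattering we refer to \cite{CV}.

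The leading term of the counting function of the ITE was obtained, under various hypotheses, in \cite{LV2,F,R,NN2}. The first remainder with a power saving for general domains is due to Petkov and Vodev \cite{PV}. They assume
\begin{equation}\label{contrast}
c_1n_1\ne c_2n_2\quad\text{everywhere on }\Gamma,
\end{equation}
together with one of the conditions
\begin{gather}
c_1=c_2,\quad\partial_\nu c_1=\partial_\nu c_2\quad\text{everywhere on }\Gamma,\label{equal}\\
c_1\ne c_2\quad\text{everywhere on }\Gamma.\label{differ}
\end{gather}
Their remainder is $O_\eps(r^{d-\kappa+\eps})$. Here $\kappa=\frac12$ under \eqref{equal} and $\kappa=\frac25$ under \eqref{differ}, improved to $\frac12$ if $n_1/c_1-n_2/c_2$ vanishes nowhere or everywhere on $\Gamma$. The proof rests on the semiclassical parametrix and the parabolic eigenvalue-free regions of Vodev \cite{V1}; see also the survey \cite{P}. Vodev \cite{V2} later simplified the proof of these regions and enlarged them, reaching $\kappa=1$ under additional hypotheses, with the counting step taken from \cite{PV}. Our purpose is to prove the theorem of \cite{PV} directly, without these tools.

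Let $\Sigma=\emptyset$ if \eqref{differ} holds. If \eqref{equal} holds, let $\Sigma$ be the compact real set
$$\Sigma=\Big\{\frac{\Delta(c_1-c_2)(x)}{2(n_1-n_2)(x)}:\ x\in\Gamma\Big\}.$$
Put $r_0=0$ if \eqref{differ} holds or if $c_1\equiv c_2$ in $\Omega$. Otherwise fix any $r_0>0$ with $\Sigma\subset(-r_0^2,r_0^2)$. Let $N(r)$ be the number of ITE with $r_0^2<|\lambda|\le r^2$, counted with multiplicity, and set
$$\tau=\frac{\omega_d}{(2\pi)^d}\sum_{j=1}^2\int_\Omega\Big(\frac{n_j}{c_j}\Big)^{d/2}dx,$$
where $\omega_d$ is the volume of the unit ball of $\R^d$.

\begin{theorem}\label{main}
Assume \eqref{contrast} and either \eqref{equal} or \eqref{differ}. Then the ITE in $\C\setminus\Sigma$ have finite multiplicity and no accumulation point in $\C\setminus\Sigma$. The number $N(r)$ is finite, and for every $\eps>0$,
\begin{equation}\label{weyl}
N(r)=\tau r^d+O_\eps(r^{d-\frac12+\eps}),\qquad r\to+\infty.
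\end{equation}
\end{theorem}

Theorem 1.1 of \cite{PV} is stated without $\Sigma$ and with $r_0=0$ in all cases. Under \eqref{equal} this correction is necessary: Remark \ref{example} shows that a nonzero point of $\Sigma$ can be an ITE of infinite multiplicity, or a limit of ITE. Whenever the counting function with $r_0=0$ is finite, it differs from ours by a constant for large $r$, and so it satisfies \eqref{weyl}.

It is also stated in \cite{PV} that the remainder is $O_\eps(r^{d-\kappa+\eps})$ when there are no ITE in a region
\begin{equation}\label{region}
|\Im\lambda|\ge C(|\Re\lambda|+1)^{1-\frac\kappa2},\qquad 0<\kappa\le1.
\end{equation}
For $\kappa\le\frac12$ this is contained in Theorem \ref{main}. The argument in \cite{PV} uses, besides the absence of ITE, a polynomial bound for the inverse of the difference $T(\lambda)$ of the two Dirichlet-to-Neumann maps; see Lemma 3.5 there. With such a bound, a short addition to our proof replaces $\kappa$ by $\frac{1+\kappa}2\ge\kappa$. We make no claim for $\kappa>\frac12$ without the bound.

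\begin{theorem}\label{second}
Under the assumptions of Theorem \ref{main}, suppose that in the region \eqref{region} the operator $T(\lambda)$ defined in \eqref{defT} is invertible and that $\|T(\lambda)^{-1}\|_{H^1(\Gamma)\to L^2(\Gamma)}=O(|\lambda|^{b_0})$ for some $b_0\ge0$. Then
$$N(r)=\tau r^d+O_\eps(r^{d-\frac{1+\kappa}2+\eps})\quad\text{for every }\eps>0.$$
\end{theorem}

Let us describe the proof of Theorem \ref{main}. For $|\lambda|\asymp r^2$ and at boundary frequencies much larger than $r$, the operator $T(\lambda)$ is well approximated by its Taylor polynomial at $\lambda=0$. This gives a Fredholm determinant $g$ whose zeros are the ITE and whose poles are the Dirichlet eigenvalues, up to cancellations. Since the boundary has dimension $d-1$, $\log|g|$ is bounded above by roughly $r^{d-1}$. On a ray where $T(\lambda)$ is invertible there is a similar lower bound.

The main point is that these bounds control the mean of $|\log|g||$ over every circle $|\lambda|=\mathrm{const}$. To see this we apply the Poisson--Jensen formula in a disc of the variable $\log\lambda$ which crosses the positive axis only by $O(1/r)$. The disc may contain $O(r^d)$ poles, but each of them has weight $O(1/r)$. Jensen's formula then gives the integrated counting function with error $O(r^{d-1+\eps})$, and monotonicity gives \eqref{weyl}.

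The reduction to $T(\lambda)$, the trace identity for the multiplicities, the use of a determinant estimated by singular values, and the final summation over annuli follow \cite{PV}, which builds on \cite{SV,CPV}. We prove all that we use of them. Comparing spectra through a determinant is classical \cite{MM}, and the passage through the integrated counting function is familiar for resonances \cite{St,DV}. Parameter-ellipticity under \eqref{differ} was used in \cite{LV1}. Our energy estimate under \eqref{equal} is in the spirit of \cite{Sy,NN1}. Lemma \ref{disc} is a variant of a lemma of R.~Nevanlinna on radial means \cite[Ch.~1, \S7]{GO}. What we add is the Taylor approximation in Lemma \ref{approx} and the estimate of the circular means in Proposition \ref{arc}.

\section{The Dirichlet-to-Neumann maps}

Let $G$ be the Dirichlet realization of $P$ on $\HH$. It is self-adjoint and positive, and the number $N_G(r)$ of its eigenvalues in $(0,r^2]$ satisfies (see \cite{Se} and \cite[\S17.5]{H})
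\begin{equation}\label{dirichlet}
N_G(r)=\tau r^d+O(r^{d-1}).
\end{equation}
We write $\|\cdot\|_s$ for the norm of $H^s(\Gamma)$, defined by means of $L=1-\Delta_\Gamma$. An operator-valued function is called meromorphic if it is so in the usual sense and its principal parts have coefficients of finite rank.

We use the standard theory of the Dirichlet problem \cite[Ch.~2]{LM}. If $u,Pu\in\HH$, then $u$ and $\partial_\nu u$ have traces in $H^{-1/2}(\Gamma)$ and $H^{-3/2}(\Gamma)$, bounded by $C(\|u\|+\|Pu\|)$. For $\lambda\notin\operatorname{spec}G$ and $f\in H^{-1/2}(\Gamma)$ there is a unique $u=K(\lambda)f\in\HH$ with $(P-\lambda)u=0$ and $u_1=u_2=f$ on $\Gamma$. For $s\ge0$, the operators $K(0):H^{s-1/2}(\Gamma)\to H^s(\Omega)^2$ and $G^{-1}:H^s(\Omega)^2\to H^{s+2}(\Omega)^2$ are bounded. Put
\begin{equation}\label{defT}
Bu=(c_1\partial_\nu u_1-c_2\partial_\nu u_2)|_\Gamma,\qquad T(\lambda)=BK(\lambda).
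\end{equation}
By Green's formula, $T(\lambda)$ is formally self-adjoint for real $\lambda$. Uniqueness for the Dirichlet problem gives
$$K(\lambda)=K(0)+\lambda(G-\lambda)^{-1}K(0)=K(0)+\lambda G^{-1}K(\lambda).$$
Differentiating the first identity and iterating the second, we get
\begin{gather}
T'(\lambda)=B(G-\lambda)^{-1}K(\lambda),\label{deriv}\\
T(\lambda)=\sum_{k=0}^\ell\lambda^kT_k+R_\ell(\lambda),\qquad \ell\ge0,\label{taylor}
\end{gather}
where $T_k=BG^{-k}K(0)$ and $R_\ell(\lambda)=\lambda^{\ell+1}BG^{-\ell-1}K(\lambda)$.

Let $p=1$ under \eqref{equal} and $p=0$ under \eqref{differ}, and set
$$X=H^{3/2-2p}(\Gamma),\qquad Y=H^{1/2}(\Gamma).$$
The mapping properties above show that $L^{k-p}T_k:X\to Y$ is bounded for $k\ge1$, and that $L^\ell R_\ell(\lambda):H^{-1/2}(\Gamma)\to Y$ is meromorphic. If $\theta=\arg\lambda$, then $\dist(\lambda,\R_+)\ge|\lambda||\sin(\theta/2)|$. Hence
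\begin{equation}\label{rest}
\|L^\ell R_\ell(\lambda)\|_{H^{-1/2}\to Y}\le\frac{C_\ell|\lambda|^{\ell+1}}{|\sin(\theta/2)|}.
\end{equation}

For a real $V\in C^\infty(\overline\Omega)$ such that $0$ is not a Dirichlet eigenvalue of $-\Delta+V$, let $K_V$ be the Poisson operator of $-\Delta+V$ and $\Lambda_V=\partial_\nu K_V$. Set $m_j=n_j/c_j$, $q_j=c_j^{-1/2}\Delta c_j^{1/2}$ and $V_j=q_j-\lambda m_j$. The substitution $v_j=c_j^{1/2}u_j$ turns the equation for $u_j$ into $\Delta v_j=V_jv_j$. So, for real $\lambda\notin\operatorname{spec}G$,
\begin{equation}\label{liouville}
T(\lambda)=c_1^{1/2}\Lambda_{V_1}c_1^{1/2}-c_2^{1/2}\Lambda_{V_2}c_2^{1/2}-\tfrac12\partial_\nu(c_1-c_2).
\end{equation}

\begin{lemma}\label{elliptic}
The operators $T_p$ and $T_0+\lambda T_1$, $\lambda\in\C\setminus\Sigma$, are elliptic pseudodifferential operators of order $1-2p$. In particular, they are Fredholm from $X$ to $Y$.
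\end{lemma}

\begin{proof}
We use two classical facts, which involve no parameter \cite{B}, \cite[Ch.~10--11]{G}. First, $\Lambda_V$ is a pseudodifferential operator with principal symbol $|\xi|$. Second, for $a\in C^\infty(\overline\Omega)$ the operator $K_W^*aK_V$ is pseudodifferential of order $-1$, with principal symbol $a\int_0^\infty e^{-2y|\xi|}dy=a/(2|\xi|)$.

Green's formula gives $\Lambda_V-\Lambda_W=K_W^*(V-W)K_V$. Differentiating \eqref{liouville} at $\lambda=0$, we see that $T_1$ has order $-1$ and principal symbol $(n_2-n_1)/(2|\xi|)$. Under \eqref{differ}, $T_0$ has order $1$ and principal symbol $(c_1-c_2)|\xi|$. Under \eqref{equal}, it has order $-1$ and principal symbol
$$\frac{c_1(q_1-q_2)}{2|\xi|}=\frac{\Delta(c_1-c_2)}{4|\xi|},$$
and $n_1\neq n_2$ on $\Gamma$ by \eqref{contrast}. The lemma follows.
\end{proof}

\begin{rem}\label{example}
This remark is not used in the proofs. Let $\Omega$ be the unit ball and $a=1+\delta(1-|x|^2)^2$ with $\delta>0$ small. Let $\psi\in C_0^\infty(\Omega)$ be small, radial and nonnegative. Take
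$$c_1=n_1=1,\qquad c_2=a^2,\qquad n_2=a^2(1+\psi)+a\Delta a.$$
On $\Gamma$ we have $n_2=1+8\delta$. Thus \eqref{contrast} and \eqref{equal} hold, and $\Sigma=\{1\}$. If $\psi=0$, every smooth solution of $\Delta v+v=0$ gives a solution $(v,v/a)$ of \eqref{ite} with $\lambda=1$. So $1$ is an ITE of infinite multiplicity.

If $\psi\ne0$, then for $0\le\lambda\le1$ the operator $T(\lambda)$ acts on spherical harmonics of degree $k$ as a real scalar $t_k(\lambda)$, continuous in $\lambda$. At $\lambda=1$ we have $V_1-V_2=\psi$, so $t_k(1)>0$ by the Dirichlet principle. For fixed $\lambda<1$ the principal symbol $4\delta(\lambda-1)/|\xi|$ of $T(\lambda)$ is negative, so $t_k(\lambda)<0$ for large $k$. Hence the ITE accumulate at $1$.
\end{rem}

\begin{lemma}\label{ray}
Let $\lambda$ be negative if \eqref{equal} holds, and purely imaginary if \eqref{differ} holds. If $|\lambda|$ is large, then $T(\lambda):X\to Y$ is invertible and $\|T(\lambda)^{-1}\|\le C|\lambda|$.
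\end{lemma}

\begin{proof}
Assume \eqref{differ}, and freeze the coefficients at a point of $\Gamma$. The decaying solutions on the half-line $y>0$ are the multiples of $e^{-\rho_jy}$, where $\rho_j^2=|\xi|^2-\lambda m_j$ and $\Re\rho_j>0$. A nonzero pair of them satisfies both boundary conditions only if $c_1\rho_1=c_2\rho_2$. This implies
$$(c_1^2-c_2^2)|\xi|^2=\lambda(c_1n_1-c_2n_2),$$
which for imaginary $\lambda$ forces $\xi=0$ and $\lambda=0$. Thus \eqref{ite} is elliptic with parameter on the imaginary axis. By the theorem of Agranovich and Vishik \cite{AV}, for large $|\lambda|$ and $\varphi\in Y$ the problem
$$(P-\lambda)u=0,\qquad (u_1-u_2)|_\Gamma=0,\qquad Bu=\varphi$$
has a unique solution in $H^2(\Omega)^2$, and $\|u\|_{H^2}\le C|\lambda|^{1/4}\|\varphi\|_{1/2}$. Taking the trace of $u$ proves the assertion.

Assume now \eqref{equal}, and let $\lambda=-t$ with $t$ large, so that $t/C\le V_j\le Ct$. For a real $f\in C^\infty(\Gamma)$ put $v_j=K_{V_j}f$ and $w=v_1-v_2$. Then $w=0$ on $\Gamma$, and $\varphi:=\partial_\nu w=(\Lambda_{V_1}-\Lambda_{V_2})f$. Write $\|v\|^2=\|v_1\|_{L^2}^2+\|v_2\|_{L^2}^2$. Since
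$$w\Delta w=V_1v_1^2+V_2v_2^2-(V_1+V_2)v_1v_2,$$
we have $\|\nabla w\|_{L^2}^2\le Ct\|v\|^2$. If $\beta\ge0$, and either $y|_\Gamma=0$ or $\beta\in C_0^\infty(\Omega)$, then
$$\int_\Omega\beta y\Delta y=-\int_\Omega\beta|\nabla y|^2+\frac12\int_\Omega y^2\Delta\beta\le C_\beta\|y\|_{L^2}^2.$$
As $m_1\ne m_2$ on $\Gamma$, we can choose $0\le\chi\in C_0^\infty(\Omega)$ with $\chi+(m_1-m_2)^2>0$ on $\overline\Omega$. Apply the last inequality with $(y,\beta)$ equal to $(w,(m_1-m_2)^2)$, $(v_1,\chi)$ and $(v_2,\chi)$, and add. With $\sigma=m_1^2-m_2^2$, this gives
$$C^{-1}t\|v\|^2\le t\int_\Omega\sigma(m_1-m_2)v_1v_2+C\|v\|^2.$$
On the other hand, Green's formula for $\sigma w$ and $v_2$ yields
\begin{align*}
\int_\Gamma\sigma f\varphi&=\int_\Omega\sigma(V_1-V_2)v_1v_2+\int_\Omega v_2[\Delta,\sigma]w\\
&=t\int_\Omega\sigma(m_1-m_2)v_1v_2+O(t^{1/2})\|v\|^2.
\end{align*}
Hence $t\|v\|^2\le C\|f\|_{-1/2}\|\varphi\|_{1/2}$ for large $t$. Also,
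$$\|f\|_{-1/2}\le C(\|v_1\|_{L^2}+\|\Delta v_1\|_{L^2})\le Ct\|v\|.$$
Therefore $\|f\|_{-1/2}\le Ct\|\varphi\|_{1/2}$. Since $T(-t)$ is real, \eqref{liouville} and density give $\|f\|_X\le Ct\|T(-t)f\|_Y$ for all $f\in X$. Finally, $T(-t)$ is symmetric for the duality between $X=H^{-1/2}$ and $Y=H^{1/2}$, so it is also surjective.
\end{proof}

From now on $r$ is large, constants are independent of $r$, and $\lambda$ lies in the annulus
$$Z_r=\{\lambda=r^2e^{s+i\theta}:\ |s|<6,\ \theta\in\R\}.$$

\begin{lemma}\label{approx}
Fix an integer $\ell\ge1$. There is a polynomial $E(\lambda):X\to Y$, depending on $r$ and invertible on $Z_r$, such that $\|E(\lambda)\|\le Cr^2$ and $\|E(\lambda)^{-1}\|\le C$ there, and
$$T(\lambda)=(I+Q(\lambda))E(\lambda),$$
where $(1+r^{-2}L)^\ell Q(\lambda):Y\to Y$ is meromorphic in $Z_r$ and
\begin{equation}\label{Q}
\|(1+r^{-2}L)^\ell Q(\lambda)\|\le\frac{Cr^4}{|\sin(\theta/2)|}.
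\end{equation}
\end{lemma}

\begin{proof}
The operator $T_p$ is elliptic and formally self-adjoint. Let $F$ be the $L^2$-orthogonal projection onto its kernel. Then $F$ is smoothing and $T_p+F:X\to Y$ is invertible. Let $\Pi$ be the spectral projection of $L$ for the interval $[1,Mr^2]$, where $M\ge1$, and set
$$E(\lambda)=\lambda^pF+\sum_{k=0}^p\lambda^kT_k+(I-\Pi)\sum_{k=p+1}^\ell\lambda^kT_k.$$
For $k>p$ we have $\|(I-\Pi)T_k\|_{X\to Y}\le C_k(Mr^2)^{p-k}$. Therefore
$$\|\lambda^{-p}E(\lambda)-(T_p+F)\|\le C(r^{-2}+M^{-1})\quad\text{on }Z_r,$$
with $C$ independent of $M$. Fixing $M$ large, we obtain the assertions about $E$. By \eqref{taylor},
$$T(\lambda)-E(\lambda)=-\lambda^pF+\Pi R_p(\lambda)+(I-\Pi)R_\ell(\lambda).$$
The operator $1+r^{-2}L$ is at most $1+M$ on the range of $\Pi$, and at most $2r^{-2}L$ on the range of $I-\Pi$. So \eqref{rest} gives \eqref{Q} for $Q=(T-E)E^{-1}$.
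\end{proof}

\section{Counting the transmission eigenvalues}

\begin{prop}\label{discrete}
The resolvent of $\A$ is meromorphic in $\C\setminus\Sigma$, and
\begin{equation}\label{krein}
(\A-\lambda)^{-1}=(G-\lambda)^{-1}-K(\lambda)T(\lambda)^{-1}B(G-\lambda)^{-1}.
\end{equation}
If $c_1\equiv c_2$, the ITE do not accumulate at $0$.
\end{prop}

\begin{proof}
We have $T(\lambda)=T_0+\lambda T_1+R_1(\lambda)$, where $R_1$ is meromorphic with values in the compact operators from $X$ to $Y$. The set $\C\setminus\Sigma$ is connected. By Lemmas \ref{elliptic} and \ref{ray} and the meromorphic Fredholm theorem \cite{GS}, $T(\lambda)^{-1}$ is meromorphic there. If $c_1\equiv c_2$, then $T_0=0$, and the same argument applies to $T(\lambda)/\lambda$ on all of $\C$.

Let $\lambda\notin\operatorname{spec}G\cup\Sigma$ and $v\in\HH$. The solutions $u\in\HH$ of $(P-\lambda)u=v$ with $u_1=u_2$ on $\Gamma$ are
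$$u=(G-\lambda)^{-1}v+K(\lambda)f,\qquad f\in H^{-1/2}(\Gamma).$$
The condition $Bu=0$ reads $T(\lambda)f=-B(G-\lambda)^{-1}v\in Y$. It implies $f\in X$: for $p=1$ there is nothing to prove, and for $p=0$ we use that $T_0$ is elliptic and $R_0(\lambda)f\in Y$. This gives \eqref{krein}, and with it the remaining assertions.
\end{proof}

Fix $0<\eps\le\frac14$ and an integer $\ell$ with $2\ell\eps>d-1$. The $j$-th eigenvalue of $L$ is at least $j^{2/(d-1)}/C$. So, by \eqref{Q}, the singular values of $Q(\lambda)$ satisfy
\begin{equation}\label{sing}
\sum_j\mu_j(Q(\lambda))^\eps\le\frac{Cr^{4\eps}}{|\sin(\theta/2)|^\eps}\sum_j\big(1+r^{-2}j^{\frac2{d-1}}\big)^{-\ell\eps}
\le\frac{Cr^{d-1+4\eps}}{|\sin(\theta/2)|^\eps}.
\end{equation}
In the same way, $Q$ is meromorphic with values in the trace class. Define
$$g(\lambda)=\det(I+Q(\lambda)),\qquad U(s,\theta)=\log|g(r^2e^{s+i\theta})|.$$
We use the standard properties of determinants \cite[Ch.~IV]{GK}, in particular $|\det(I+Q)|\le\prod_j(1+\mu_j(Q))$.

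\begin{lemma}\label{det}
The function $g$ is meromorphic in $Z_r$, and its order at any point $\lambda_0$ is $\mult_\A(\lambda_0)-\mult_G(\lambda_0)$. For $\theta\notin2\pi\Z$,
\begin{align}
U(s,\theta)&\le Cr^{d-1+4\eps}|\sin(\theta/2)|^{-\eps},\label{upper}\\
-U(s,\theta)&\le Cr^{d-1+6\eps}|\sin(\theta/2)|^{-\eps}\,\|T(\lambda)^{-1}\|_{Y\to X}^\eps,\label{lower}
\end{align}
the latter wherever $T(\lambda)$ is invertible.
\end{lemma}

\begin{proof}
Since $\log(1+x)\le C_\eps x^\eps$, the bound \eqref{upper} follows from \eqref{sing}. So does \eqref{lower}, because
$$1/g=\det\big(I-Q(I+Q)^{-1}\big),\qquad (I+Q)^{-1}=ET^{-1}.$$
Near a pole, $Q$ is a holomorphic trace class function $Q_0$ plus an operator of rank at most some fixed $k$. Then $\mu_{j+k}(Q)\le\mu_j(Q_0)$, so $|g|\le C(1+\|Q\|)^k$ there. Hence $g$ is meromorphic, and $g\not\equiv0$ by Lemma \ref{ray}.

Let $\Res$ denote the residue at $\lambda_0$. For meromorphic operator-valued functions we have $\tr\Res(A_1A_2)=\tr\Res(A_2A_1)$. Indeed, the residue is a finite sum of products of Laurent coefficients, each with a factor of finite rank. The rank of a projection is its trace, so \eqref{krein} and \eqref{deriv} give
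$$\mult_\A(\lambda_0)-\mult_G(\lambda_0)=\tr\Res\big(KT^{-1}B(G-\lambda)^{-1}\big)=\tr\Res(T'T^{-1}).$$
Now
$$T'T^{-1}=Q'(I+Q)^{-1}+(I+Q)E'E^{-1}(I+Q)^{-1}.$$
The last term contributes $\tr\Res(E'E^{-1})=0$, and the first one contributes $\Res(g'/g)$.
\end{proof}

The next lemma belongs to function theory.

\begin{lemma}\label{disc}
Let $\Phi$ be meromorphic near $\{|z|\le1\}$, with $\Phi(0)\ne0,\infty$, and let $z_k$ be its poles in $\{|z|<1\}$, repeated according to order. Put
$$S=\int_0^{2\pi}\log^+|\Phi(e^{i\phi})|\,d\phi+\sum_k\log\frac1{|z_k|}+\log^+\frac1{|\Phi(0)|}.$$
Then, with an absolute constant $C$,
$$\int_{-1+h}^{1-h}\big|\log|\Phi(x)|\big|\,dx\le CS\log\frac1h,\qquad 0<h\le\tfrac12.$$
\end{lemma}

\begin{proof}
By the Poisson--Jensen formula, $\log|\Phi|=v_+-v_-$, where
$$v_\pm(z)=\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{i\phi}-z|^2}\log^\pm|\Phi(e^{i\phi})|\,d\phi+\sum_a\log\Big|\frac{1-\bar az}{z-a}\Big|\ge0.$$
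The sum runs over the poles for $v_+$ and over the zeros for $v_-$. Clearly $v_+(0)\le S$ and $v_-(0)=v_+(0)-\log|\Phi(0)|\le S$. By the symmetry $z\mapsto-z$, it suffices to show that
\begin{equation}\label{kernel}
\int_0^{1-h}v(x)\,dx\le Cv(0)\log\frac1h
\end{equation}
when $v$ is a Poisson kernel or one term of the sum. For a Poisson kernel, $v(0)=1$ and $v(x)\le2/(1-x)$, so \eqref{kernel} holds.

For a term of the sum, $v(0)=\log(1/|a|)$. The identity
$$1-\Big|\frac{x-a}{1-\bar ax}\Big|^2=\frac{(1-x^2)(1-|a|^2)}{|1-\bar ax|^2}$$
shows that for $x\ge0$ the value $v(x)$ can only increase when $a$ is replaced by $|a|$. Put $x=\tanh y$ and $|a|=\tanh y_0$. Then $v(x)\le\log\coth|y-y_0|$, $dx\le4e^{-2y}dy$ and $0\le y\le\log(1/h)$. So the integral in \eqref{kernel} is at most
$$4e^{-2y_0}\int_0^{\log(1/h)}e^{2|y-y_0|}\log\coth|y-y_0|\,dy.$$
The function $e^{2t}\log\coth t$ is integrable on $(0,1)$ and bounded on $[1,\infty)$. Also $e^{-2y_0}=\frac{1-|a|}{1+|a|}\le v(0)$. This proves \eqref{kernel}.
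\end{proof}

We deduce that a bound for $T^{-1}$ at the midpoint of an arc controls $U$ on the whole arc, even if the arc ends on the positive axis.

\begin{prop}\label{arc}
Fix $b\ge0$. Let $|s|\le2$, $\alpha\ge1/r$ and $(\theta_0-\alpha,\theta_0+\alpha)\subset(0,2\pi)$. Suppose that $T(\lambda)$ is invertible at $\lambda=r^2e^{s+i\theta_0}$, with $\|T(\lambda)^{-1}\|_{Y\to X}\le r^b$. Then
$$\int_{\theta_0-\alpha}^{\theta_0+\alpha}|U(s,\theta)|\,d\theta\le C\alpha\,r^{d-1+(b+8)\eps},$$
where $C$ is independent of $r,s,\theta_0,\alpha$.
\end{prop}

\begin{proof}
Put $h=1/r$ and $\alpha'=\alpha/(1-h)<4$, and apply Lemma \ref{disc} to
$$\Phi(z)=g\big(r^2\exp(s+i\theta_0+i\alpha'z)\big).$$
The closed unit disc is mapped into $Z_r$, and $(-1+h,1-h)$ is mapped onto the arc in question. It therefore suffices to show that $S\le Cr^{d-1+(b+7)\eps}$. We estimate the three terms of $S$.

On the unit circle we use \eqref{upper} with $\theta=\theta_0+\alpha'\cos\phi$. Here $|\sin(\theta/2)|\ge\dist(\theta,\{0,2\pi\})/C$. Since $\eps\le\frac14$, the integral $\int_0^{2\pi}|\cos\phi-x|^{-\eps}d\phi$ is bounded uniformly in $x\in\R$. So the first term is at most $Cr^{d-1+4\eps}\alpha^{-\eps}\le Cr^{d-1+5\eps}$.

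By Lemma \ref{det} and \eqref{dirichlet}, $g$ has $O(r^d)$ poles, all on the positive axis. Each has at most two preimages $z_k$ in the disc. These satisfy $\theta_0+\alpha'\Re z_k\in2\pi\Z$, whence $|z_k|\ge1-h$. So the second term is $O(r^dh)=O(r^{d-1})$.

Finally, $\sin(\theta_0/2)\ge\alpha/\pi\ge1/(\pi r)$. By \eqref{lower}, the third term is at most $Cr^{d-1+(b+7)\eps}$.
\end{proof}

Introduce the circular mean and its modulus of continuity:
$$J(s)=\frac1{2\pi}\int_0^{2\pi}U(s,\theta)\,d\theta,\qquad
\omega(\delta)=\sup_{\substack{s,s'\in[-2,2]\\|s-s'|\le\delta}}|J(s)-J(s')|.$$

\begin{lemma}\label{tauber}
For $1/r\le\delta\le1$,
\begin{equation}\label{annulus}
\big|N(r)-N(e^{-1/2}r)-\tau(1-e^{-d/2})r^d\big|\le C\delta r^d+2\omega(\delta)/\delta.
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's formula, $J$ is continuous and piecewise linear. Its slope jumps at $s$ by the sum of the orders of $g$ on the circle $|\lambda|=r^2e^s$. Put $D(s)=N(re^{s/2})-\tau r^de^{ds/2}$. Lemma \ref{det} and \eqref{dirichlet} give, for almost all $s\in[-2,2]$,
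$$J'(s)=N(re^{s/2})-N_G(re^{s/2})+a_r=D(s)+a_r+O(r^{d-1}),$$
where $a_r$ does not depend on $s$. Since $N$ is nondecreasing, we have $D(s)\le D(s')+C\delta r^d$ whenever $s,s'\in[-2,2]$ and $s\le s'\le s+\delta$. Averaging $J'$ over $[s,s+\delta]$ and over $[s-\delta,s]$, we obtain
$$|D(s)+a_r|\le C\delta r^d+\omega(\delta)/\delta,\qquad |s|\le1.$$
The left-hand side of \eqref{annulus} equals $|D(0)-D(-1)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Discreteness and the finiteness of $N(r)$ follow from Proposition \ref{discrete}. Under \eqref{equal}, apply Proposition \ref{arc} to the arc $(0,2\pi)$. Under \eqref{differ}, apply it to the arcs $(0,\pi)$ and $(\pi,2\pi)$. By Lemma \ref{ray}, its hypothesis holds at the midpoints with $b=3$. Hence $|J(s)|\le Cr^{d-1+11\eps}$ for $|s|\le2$. Taking $\delta=r^{-1/2}$ in \eqref{annulus}, we find
$$N(r)-N(e^{-1/2}r)=\tau(1-e^{-d/2})r^d+O(r^{d-\frac12+11\eps})$$
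for all $r\ge r_1(\eps)$. Add these relations for the radii $r,e^{-1/2}r,e^{-1}r,\dots$ which exceed $r_1(\eps)$. The errors form a geometric series, and the eigenvalues left over contribute $O_\eps(1)$. As $\eps$ is arbitrarily small, \eqref{weyl} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $\rho(\theta)=\dist(\theta,\pi\Z)$ and $\eta=C_1r^{-\kappa}$. Choose $C_1\ge1$ so large that the points of $Z_r$ with $\rho(\theta)\ge\eta$ satisfy \eqref{region}. At these points $T^{-1}=E^{-1}-T^{-1}Q$, and $\|Q\|_{Y\to H^1}\le Cr^7$ by \eqref{Q}. So $\|T^{-1}\|_{Y\to H^{-1/2}}\le Cr^{2b_0+7}$. If $p=0$, the ellipticity of $T_0$ and \eqref{rest} also give
$$\|f\|_X\le C\big(\|Tf\|_Y+r^3\|f\|_{-1/2}\big).$$
In both cases $\|T^{-1}\|_{Y\to X}\le r^b$ with $b=2b_0+11$.

Let $A=r^{d-1+(b+8)\eps}$. By Lemma \ref{det}, $U$ is harmonic in $(s,\theta)$ and $|U|\le CA$ where $\rho(\theta)\ge\eta$. The gradient estimate for harmonic functions then gives $|\partial_sU|\le CA/\rho(\theta)$ for $|s|\le2$ and $\rho(\theta)\ge2\eta$. The remaining angles fill four arcs of length $2\eta$, whose midpoints satisfy $\rho=\eta$. By Proposition \ref{arc}, they contribute $O(\eta A)$ to $J(s)$. Therefore
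$$\omega(\delta)\le CA(\eta+\delta\log r).$$
With $\delta=r^{-(1+\kappa)/2}$, the right-hand side of \eqref{annulus} is $O(r^{d-\frac{1+\kappa}2+(b+9)\eps})$. Since $b$ does not depend on $\eps$, summing over the annuli as before completes the proof.
\end{proof}

\end{document}
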